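# The optimal exponent in the stable regularity lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor independent of $\varepsilon$, the number of parts needed in the stable regularity lemma for every finite relational language. For graphs and uniform hypergraphs with no half graph of height $k$, the answer is $\Theta(\varepsilon^{-k})$ for equipartitions and $\Theta(\varepsilon^{-(k-1)})$ for arbitrary partitions. The best previous exponent was exponential in $k$, even for graphs. We also obtain the exact exponents under the branching hypothesis of Ackerman, Freer and Patel, and we close the logarithmic gap in the non-equitable bounds of Coregliano and Jeronimo.

## 1. Introduction

### 1.1 Definitions

A *set system* is a nonempty finite set $V$ with a nonempty family $\mathcal F$ of functions $V\to\{0,1\}$. We identify functions with their supports when convenient.

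- A *$k$-ladder* consists of $a_1,\dots,a_k\in V$ and $f_1,\dots,f_k\in\mathcal F$ with $f_j(a_i)=1$ if and only if $i\le j$.
- A *$k$-tree* consists of points $a_\eta$ for $\eta\in\{0,1\}^k$ and functions $f_\nu\in\mathcal F$ for $\nu\in\{0,1\}^{<k}$, with $f_\nu(a_\eta)=c$ whenever $\nu c$ is a prefix of $\eta$. The largest such $k$ is the *Littlestone dimension*.
- A nonempty set $A\subseteq V$ is *$\varepsilon$-good* if every $f\in\mathcal F$ is constant on all but at most $\varepsilon|A|$ points of $A$.

Let $L$ be a finite relational language of maximum arity $q\ge2$, and let $M$ be a finite $L$-structure. A *fibre* of a relation $E$ in coordinate $j$ is a function on $M$ obtained from the indicator of $E$ by fixing all other coordinates. Goodness in $M$ refers to the family of all fibres.

A *position* is a pair $(E,j)$ where $E$ has arity at least two and $j$ is one of its coordinates. Let $s$ be the number of positions, so $s\le |L|q$. We call $M$ *$k$-ladder-free* if at each position the family of fibres has no $k$-ladder. We define *$k$-tree-free* in the same way. This is the non-$k$-branching hypothesis of [AFP], imposed in every coordinate as in their proof.

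We regard a $q$-uniform hypergraph as a symmetric relation. All its positions have the same fibres, so **for uniform hypergraphs, including graphs, we put $s=1$.**

A product of sets is *$\varepsilon$-homogeneous* for $E$ if the density of $E$ on it lies in $[0,\varepsilon]\cup[1-\varepsilon,1]$. A partition of $M$ is *$\varepsilon$-homogeneous* if this holds for every relation and every product of parts, with repetitions allowed and no exceptions. Equivalently, changing at most an $\varepsilon$-fraction of each such product turns $M$ into a blow-up of a structure on the set of parts. An *equipartition* has part sizes differing by at most one.

Some authors define ladders using $i<j$. Complementing the relations and reversing the indices converts one convention into the other, so our theorems for $L$-structures hold under both.

### 1.2 Previous results

Hodges [Ho] proved the following; see also [CT2].

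> **(H)** A set system with a $(2^{k+1}-2)$-tree has a $k$-ladder.

The known quantitative regularity lemmas for ladder-free structures pass through a statement of this kind.

- Malliaris and Shelah [MS] proved that large $k$-ladder-free graphs have $\varepsilon$-homogeneous equipartitions of polynomial size. The bound, as recently stated by Conant and Terry [CT1], is $O_k(\varepsilon^{-(2^{k+1}-2)})$.
- Ackerman, Freer and Patel [AFP, Theorem 4.8] proved that, for small $\varepsilon$, large $k$-tree-free $L$-structures have $q\varepsilon$-homogeneous equipartitions with at most $\varepsilon^{-g-2}$ parts, where $g=\lceil 5|L|q\,k\log_2k\rceil$. Chernikov and Starchenko [CS] independently obtained definable, non-equitable partitions of polynomial size for a single relation.
- Coregliano and Jeronimo [CJ] treated graphs of Littlestone dimension $d$. They showed that the optimal size of an equipartition into good (or excellent) sets is $(1+o(1))\varepsilon^{-d-1}$. For arbitrary partitions they placed it between $(1-o(1))\varepsilon^{-d}$ and $(1+o(1))\varepsilon^{-d}\ln(1/\varepsilon)$. For $k$-ladder-free graphs, their equitable bound and (H) again give the exponent $2^{k+1}-2$.

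### 1.3 New results

In the next two theorems, fix either a language $L$ or the class of $q$-uniform hypergraphs. Fix $k\ge2$ and put
$$r=s(k-1).$$

**Theorem 1.** *There is a constant $C$ such that the following holds for all $0<\varepsilon<1/2$. Let $M$ be $k$-ladder-free or $k$-tree-free.*

*(a) $M$ has an $\varepsilon$-homogeneous partition into at most $C\varepsilon^{-r}$ sets, all $\varepsilon$-good.*

*(b) Let $K\ge C\varepsilon^{-r-1}$ be an integer. If $|M|$ is sufficiently large in terms of $L,k,\varepsilon,K$, then $M$ has an $\varepsilon$-homogeneous equipartition into exactly $K$ sets, all $\varepsilon$-good.*

**Theorem 2.** *There is $c>0$ such that, for every sufficiently small $\varepsilon>0$, there are arbitrarily large $M$, both $k$-ladder-free and $k$-tree-free, with the following properties. Every $\varepsilon$-homogeneous partition of $M$ has at least $c\varepsilon^{-r}$ parts. Every $\varepsilon$-homogeneous equipartition of $M$ has at least $c\varepsilon^{-r-1}$ parts.*

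The lower bound assumes only homogeneity, not goodness of the parts. The comparison with earlier bounds, up to constant factors, is as follows.

| Setting | Previous upper bound | Optimal bound |
|---|---|---|
| $k$-ladder-free graphs, equipartitions | $\varepsilon^{-(2^{k+1}-2)}$ | $\varepsilon^{-k}$ |
| $k$-ladder-free structures, equipartitions | $\varepsilon^{-O_L(k2^k)}$ | $\varepsilon^{-s(k-1)-1}$ |
| $k$-tree-free structures, equipartitions | $\varepsilon^{-\lceil5\lvert L\rvert qk\log_2k\rceil-2}$ | $\varepsilon^{-s(k-1)-1}$ |
| Graphs of Littlestone dimension $d\ge1$, partitions | $\varepsilon^{-d}\ln(1/\varepsilon)$ | $\varepsilon^{-d}$ |

We do not optimize constants. For graphs our proof gives $C=2^{2^{O(k)}}$, so the improvement concerns fixed $k$ and small $\varepsilon$.

The proof uses ranks $R_m$ that measure $m$-way branching, with $R_2$ the Littlestone dimension. Theorem 3 shows that, for large $m$, the rank $R_m$ is smaller than the length of any omitted ladder. Theorem 4 shows that each $R_m$ bounds the exponent. The exponential loss in (H) then affects only the constant.

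## 2. Ranks

Fix a set system $(V,\mathcal F)$. A *type* is any map $p:\mathcal F\to\{0,1\}$, and we write $f(p)$ for its value at $f$. Each point has a type, and each nonempty set of types is itself a set system. A nonempty set $A$ is $\varepsilon$-good exactly when it has a *centre*, meaning a type $p$ with
$$|\{a\in A:f(a)\ne f(p)\}|\le\varepsilon|A|\qquad\text{for all }f\in\mathcal F.$$

An *$m$-fan* is a sequence of nonempty sets $A_1,\dots,A_m$ such that, for each $i<m$, some $f_i\in\mathcal F$ takes one value on all of $A_i$ and the other value on all of $A_{i+1}\cup\dots\cup A_m$. A subsequence of a fan is a fan.

For $m\ge2$ define $R_m$ as follows. Put $R_m(\emptyset)=-1$, and $R_m(A)\ge0$ for nonempty $A$. Put $R_m(A)\ge j+1$ if $A$ contains an $m$-fan whose members all have $R_m\ge j$. These are variants of Shelah's local ranks [Sh, Chapter II]. The following facts are immediate from the definition.

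- **(R1)** $R_m$ is monotone under inclusion, and $R_m\le R_2$. Also $R_2(A)\ge j$ if and only if there is a $j$-tree with points in $A$.
- **(R2)** If $R_m(A)\ge j\ge0$, then some $W\subseteq A$ has $|W|=m^j$ and $R_m(W)\ge j$. Inductively, take the union of such witnesses inside the members of a fan.
- **(R3)** At most $m-1$ members of any fan in $A$ have $R_m$ equal to $R_m(A)$.

By (R3) with $m=2$, we can fix for every nonempty $A$ a type $p_A$ such that
$$R_2(\{a\in A:f(a)\ne f(p_A)\})<R_2(A)\qquad\text{for all }f\in\mathcal F.\tag{1}$$
This is the prediction of Littlestone's standard optimal algorithm [Li].

**Lemma 2.1** (Malliaris–Shelah [MS]). *If $A\ne\emptyset$, $R_2(A)\le d$ and $0<\delta<1/2$, then $A$ has a $\delta$-good subset of size at least $\delta^d|A|$.*

*Proof.* If $A$ is not $\delta$-good, some $f$ splits it into two sets of size greater than $\delta|A|$. One of them has smaller $R_2$. Apply induction on $d$ to that set. ∎

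## 3. Ladders bound the rank

**Theorem 3.** *Let $k\ge1$ and $d\ge0$, and put*
$$Q=2^{k(k+1)},\qquad \delta=\frac1{2k^3Q(d+1)},\qquad m=2(2/\delta)^d.$$
*If $R_2(V)\le d$ and there is no $k$-ladder, then $R_m(V)\le k-1$.*

*Proof.* We assume $R_m(V)\ge k$ and construct a $k$-ladder.

A *consensus tree* of height $h$ in $A$ is a finite rooted tree with all leaves at depth $h$. Each node $\sigma$ carries a type $p_\sigma$, and each leaf carries a point of $A$ having that type. Every non-leaf $\sigma$ must satisfy two conditions:

- **(C1)** $p_\tau\ne p_\sigma$ for every child $\tau$ of $\sigma$.
- **(C2)** For every $f\in\mathcal F$, at most a $\delta$-fraction of the children $\tau$ have $f(p_\tau)\ne f(p_\sigma)$.

Descend from the root by choosing uniformly random children. For each fixed $f$, the point reached disagrees with the root type on $f$ with probability at most $h\delta$. Since $(d+1)k\delta<1$, for $h\le k$ we obtain:

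> $(*)$ On any given set of at most $d+1$ functions, the root type agrees with some point of $A$.

**Step 1: if $R_m(A)\ge h$ and $0\le h\le k$, then $A$ has a consensus tree of height $h$.**

For $h=0$, take one point. For $h>0$, take an $m$-fan $A_1,\dots,A_m$ in $A$ whose members have rank at least $h-1$. By induction they contain consensus trees of height $h-1$, with root types $p_1,\dots,p_m$.

By $(*)$, a function constant on $A_i$ takes the same value at $p_i$. The $p_i$ are therefore distinct. Moreover $R_2(\{p_1,\dots,p_m\})\le d$. Indeed, each leaf of a $(d+1)$-tree is constrained by only $d+1$ functions, so by $(*)$ such a tree of types would give one in $V$.

By Lemma 2.1, these types contain a $(\delta/2)$-good set $I$ with $|I|\ge2$. Let $p$ be its centre. The set $I\setminus\{p\}$ has at least $|I|/2$ elements, so it is $\delta$-good with centre $p$. Attach the trees whose root types lie in $I\setminus\{p\}$ below a new root carrying $p$. This completes Step 1.

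**Step 2: assigning a word to each level.**

Take a consensus tree of height $k$ in $V$. Let $\tau$ be a node at depth $j\ge1$, and let $\tau_0,\dots,\tau_j=\tau$ be the path to it from the root. By (C1), choose $f_\tau$ distinguishing $p_{\tau_j}$ from $p_{\tau_{j-1}}$. Define a binary word of length $k+1$ by
$$w_\tau(i)=f_\tau\bigl(p_{\tau_{\min(i,j)}}\bigr),\qquad 0\le i\le k.$$
The last change of letter in this word is between places $j-1$ and $j$.

Colour each leaf by the $k$-tuple of words along its path. There are at most $Q$ colours. Working upwards, give each non-leaf a most frequent colour among its children. Keep the root, and recursively keep those children of a kept node that have its colour.

Each kept non-leaf retains at least a $1/Q$-fraction of its children. So the pruned tree satisfies (C2) with $Q\delta$ in place of $\delta$. All its nodes at depth $j$ have the same word, which we call $w_j$. The words $w_1,\dots,w_k$ are nonconstant, and they are distinct because their last changes occur at different places.

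**Step 3: using each word as an address in the tree.**

Let $\Sigma=\{0,\tfrac12,1\}$, order $\Sigma^{k+1}$ lexicographically, and write $x|_t$ for the first $t$ letters of $x$. Define a random map $\phi$ from $\Sigma^{\le k}$ to the pruned tree. The empty word goes to the root. Given $\phi(u)$, let $\phi(uc)$ be a uniformly random child of $\phi(u)$, using fresh randomness for each word $uc$.

For $x\in\Sigma^{k+1}$, let $a_x$ be the point at the leaf $\phi(x|_k)$. For $1\le j\le k$, let
$$g_j=f_{\phi(w_j|_j)}.$$

Fix $j$ and $x\ne w_j$, and let $i\in\{0,\dots,k\}$ be the first place where they differ. We claim that
$$\Pr[g_j(a_x)\ne w_j(i)]\le kQ\delta.\tag{2}$$

Put $i'=\min(i,j)$, and condition on the values of $\phi$ at all prefixes of $w_j|_j$. This determines both $g_j$ and the node $\sigma=\phi(x|_{i'})=\phi(w_j|_{i'})$. By the definition of $w_j$, we have $g_j(p_\sigma)=w_j(i)$. For $t>i'$, the word $x|_t$ is not a prefix of $w_j|_j$. Conditionally, therefore, $a_x$ is obtained by a uniformly random descent from $\sigma$. Each step changes the value of $g_j$ with probability at most $Q\delta$. This proves (2).

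Since $w_j(i)\in\{0,1\}$ and $x(i)\ne w_j(i)$, we have $w_j(i)=1$ exactly when $x<w_j$. Thus, with probability at least $1-kQ\delta$,
$$g_j(a_x)=1\iff x<w_j.\tag{3}$$

Sort the words as $w_{\pi(1)}<\dots<w_{\pi(k)}$, and choose $x_1,\dots,x_k\in\Sigma^{k+1}$ with
$$x_1<w_{\pi(1)}<x_2<w_{\pi(2)}<\dots<x_k<w_{\pi(k)}.$$
For $x_1$, take the all-zero word. Between two distinct binary words, take their longest common prefix, then the letter $\frac12$, then zeros.

Since $k^2\cdot kQ\delta<1$, some choice of $\phi$ satisfies (3) for all $k^2$ pairs $(x_i,j)$. Then $g_{\pi(j)}(a_{x_i})=1$ exactly when $i\le j$. This is a $k$-ladder. ∎

## 4. The rank bounds the number of parts

**Theorem 4.** *For all $d\ge0$ and $m\ge2$ there is $C(d,m)$ with the following property. If $R_2(V)\le d$ and $0<\varepsilon<1/2$, then $V$ has a partition into at most*
$$C(d,m)\,\varepsilon^{-R_m(V)}$$
*sets, all $\varepsilon$-good.*

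Repeatedly removing a large good set would lose a factor $\log(1/\varepsilon)$. We avoid this loss by combining the minimax theorem with a covering lemma in which sets of high rank are rare. In this section, $r$ denotes a bound on $R_m$.

### 4.1 The mistake tree

Let $A\neq\emptyset$ satisfy $R_2(A)\le d$ and $R_m(A)\le r$. Given $f_1,\dots,f_T\in\mathcal F$ with $T\ge1$, define a rooted tree whose nodes are pairs $(S,t)$. The root is $(A,0)$. The children of $(S,t)$ are the pairs $(S_u,u)$, for $t<u\le T$, for which
$$S_u=\{a\in S:\ u\text{ is the first index after }t\text{ with }f_u(a)\ne f_u(p_S)\}$$
is nonempty. The nodes whose sets contain a given point form a path starting at the root.

The next count is related to Bhaskar's identification of thicket density with Shelah's local $\omega$-rank [Bh].

**Lemma 4.1.** *This tree has depth at most $d$. For $0\le j\le r$, at most $m^{d+1}T^{r-j}$ of its nodes $(S,t)$ have $R_m(S)\ge j$. In particular, if $R_m(A)=0$, then the points of $A$ have at most $m^{d+1}$ types.*

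*Proof.* By (1), $R_2$ drops at every step, which bounds the depth. The children of a node, ordered by $u$, form a fan. There are at most $T$ of them, and by (R3) at most $m-1$ have the same $R_m$ as their parent.

On a path to a node with $R_m\ge j$, the rank $R_m$ drops at most $r-j$ times. The number of such nodes at depth $h$ is therefore at most
$$\sum_{i\le \min(h,r-j)}\binom hiT^i(m-1)^{h-i}\le m^hT^{r-j}.$$
Sum over $h\le d$.

For the last statement, take $r=0$ and let $f_1,\dots,f_T$ list all of $\mathcal F$. The last node containing a point determines all the values $f_u$ at that point. ∎

### 4.2 A covering lemma

A probability distribution $\lambda$ on $\mathcal F$ gives a pseudometric on points and types:
$$\operatorname{dist}(x,y)=\lambda\{f:f(x)\ne f(y)\}.$$
For $x\in A$, write $B(x,\rho)=\{a\in A:\operatorname{dist}(a,x)\le\rho\}$. The following is a rank-sensitive analogue of Haussler's packing lemma [Ha].

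**Lemma 4.2.** *Suppose $A\ne\emptyset$, $R_2(A)\le d$, $R_m(A)\le r\le d$ and $0<\rho\le1$. Then $A$ is covered by families $\mathcal B_0,\dots,\mathcal B_r$ of balls, centred in $A$ and of radius at most $\rho$, such that*
$$R_m(B)\le j\ \text{ for all }B\in\mathcal B_j,\qquad |\mathcal B_j|\le C_1\rho^{-(r-j)}.$$
*Here $C_1$ depends only on $d$ and $m$.*

*Proof.* Put $\Lambda=36(d+1)m^d$.

*Claim.* Let $0<\eta\le1$ and $0\le j\le r$. Suppose $x_1,\dots,x_N\in A$ have pairwise distances greater than $\eta$, and $R_m(B(x_i,\eta/\Lambda))\ge j$ for every $i$. Then
$$N\le2m^{d+1}\bigl(9(d+1)/\eta\bigr)^{r-j}.$$

To prove this, let $T=\lceil8(d+1)/\eta\rceil\le9(d+1)/\eta$. Sample $f_1,\dots,f_T$ independently from $\lambda$ and form the mistake tree. Fix $x=x_i$. For $1\le u\le T$, let $p^u=p_S$, where $(S,t)$ is the last node containing $x$ with $t<u$.

The type $p^u$ depends only on $f_1,\dots,f_{u-1}$. Whenever $f_u(x)\ne f_u(p^u)$, the path of $x$ descends one level. Hence
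$$\mathbb E\sum_{u=1}^T\operatorname{dist}(x,p^u)=\mathbb E\,|\{u:f_u(x)\ne f_u(p^u)\}|\le d.$$
Since $T\eta/2\ge4(d+1)$, Markov's inequality shows that, with probability at least $3/4$, some $p^u$ is within $\eta/2$ of $x$.

By (R2), fix $W\subseteq B(x,\eta/\Lambda)$ with $|W|\le m^d$ and $R_m(W)\ge j$. The probability that some $f_u$ distinguishes some point of $W$ from $x$ is at most $m^dT\eta/\Lambda\le1/4$. If this does not happen, every node containing $x$ contains $W$, and so has $R_m\ge j$.

Thus, with probability at least $1/2$, the point $x_i$ is within $\eta/2$ of $p_S$ for some node with $R_m(S)\ge j$. Each type is within $\eta/2$ of at most one $x_i$. Taking expectations and using Lemma 4.1 gives $N/2\le m^{d+1}T^{r-j}$. This proves the claim.

Now put $\rho_j=\rho\Lambda^{j-r}$. For $x\in A$, let $j(x)$ be the least $j\in\{0,\dots,r\}$ with $R_m(B(x,\rho_j))\le j$. It exists because $j=r$ qualifies. If $j(x)=j$, then
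$$R_m(B(x,\rho_j/\Lambda))\ge j.$$
For $j>0$ this follows from minimality, and for $j=0$ it holds because the ball is nonempty.

Choose a maximal subset of $\{x:j(x)=j\}$ with pairwise distances greater than $\rho_j$. Let $\mathcal B_j$ consist of the balls of radius $\rho_j$ around its points. These balls cover $\{x:j(x)=j\}$ and have $R_m\le j$. The claim with $\eta=\rho_j$ bounds their number, with $C_1=2m^{d+1}\Lambda^{d(d+1)}$. ∎

### 4.3 Proof of Theorem 4

We use the sharp form of the Vapnik–Chervonenkis sampling theorem [Ta, LLS].

> **(VC)** There is an absolute constant $c_0$ with the following property. Suppose a family of events in a finite probability space has VC dimension at most $D$, where $D\ge1$. In an independent sample of size at least $c_0D/\gamma^2$, with probability at least $3/4$, every event in the family has frequency within $\gamma$ of its probability.

A shattered set of $2^{d+1}$ points yields a $(d+1)$-tree. So $R_2(V)\le d$ implies that $\mathcal F$ has VC dimension less than $2^{d+1}$.

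We induct on $d$. Put $r=R_m(V)\le d$ and $p=p_V$, and let
$$D_f=\{v\in V:f(v)\ne f(p)\}.$$
By (1), $R_2(D_f)\le d-1$. A *twin class* is the set of all points of one type. Any nonempty subset of a twin class is $\varepsilon$-good.

**Case $r=0$.** By Lemma 4.1 there are at most $m^{d+1}$ twin classes, and we use them as parts. This includes the base case $d=0$.

**Case $r=1$.** Start with $V'=V$. While some $D_f\cap V'$ has $R_m=1$, remove it from $V'$. The removed sets form a fan, so there are at most $m-1$ of them. By induction, each splits into at most $C(d-1,m)/\varepsilon$ good sets.

In the remaining set $V'$, each $D_f$ meets at most $m^{d+1}$ twin classes, by Lemma 4.1. Put $t=\lceil m^{d+1}/\varepsilon\rceil$. If $V'$ has at most $t$ twin classes, use them as parts.

Otherwise, let $w$ be the size of the $t$-th largest class. Form $X$ by taking $w$ points from each of the $t$ largest classes, together with all the other classes of $V'$. Then
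$$|X\cap D_f|\le m^{d+1}w\le\varepsilon tw\le\varepsilon|X|,$$
so $X$ is $\varepsilon$-good. The rest of $V'$ splits into at most $t$ sets of twins. In total we have used $O_{d,m}(1/\varepsilon)$ parts.

**Case $r\ge2$.** Let $X\subseteq V$ be maximal, and possibly empty, subject to
$$|X\cap D_f|\le\varepsilon|X|\qquad\text{for all }f.\tag{4}$$
If $X$ is nonempty, it is one of our parts. Put $Z=V\setminus X$. Condition (4) is preserved by disjoint unions, so no nonempty subset of $Z$ satisfies it.

Let $\ell=O(2^d\varepsilon^{-2})$ be a sample size sufficient for (VC) with $\gamma=\varepsilon/4$. If $|Z|<4\ell$, split $Z$ into singletons and stop. Otherwise let $\mathcal D$ be the nonempty compact convex set of probability distributions on $Z$ that give each point mass at most $1/(4\ell)$.

We claim that every $\nu\in\mathcal D$ has $\nu(D_f)>\varepsilon/4$ for some $f$. Suppose not, and sample $\ell$ points independently from $\nu$. Each $D_f$ is the support of $f$ or its complement. So by (VC), with probability at least $3/4$, every $D_f$ receives at most $\varepsilon\ell/2$ samples. The expected number of coinciding pairs of samples is at most $\binom\ell2/(4\ell)\le\ell/8$. Hence, with probability at least $3/4$, there are at least $\ell/2$ distinct sampled points. When both events occur, the set of sampled points satisfies (4), a contradiction.

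Apply the minimax theorem to the bilinear function $\sum_f\lambda(f)\nu(D_f)$. It gives a distribution $\lambda$ on $\mathcal F$ whose pseudometric satisfies
$$\sum_{z\in Z}\nu(z)\operatorname{dist}(z,p)>\varepsilon/4\qquad\text{for all }\nu\in\mathcal D.$$
It follows that fewer than $4\ell$ points of $Z$ are within $\varepsilon/4$ of $p$, since otherwise the uniform distribution on them would violate this inequality. Make these points singleton parts, and let $A$ be the rest of $Z$. If $A$ is empty we are done.

Apply Lemma 4.2 to $A$ with $\rho=\varepsilon/2^{d+2}$. We claim that every ball $B$ in the cover has $R_2(B)\le d-1$. Otherwise choose $W\subseteq B$ with $|W|=2^d$ and $R_2(W)\ge d$, and let $x\in A$ be the centre of the ball. The functions distinguishing some point of $W$ from $x$ have measure at most
$$2^d\rho=\varepsilon/4<\operatorname{dist}(x,p).$$
So some $f$ is constant on $W\cup\{x\}$ and distinguishes $x$ from $p$. Then $W\subseteq D_f$, contradicting $R_2(D_f)\le d-1$.

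Make the balls disjoint by passing to subsets, and apply induction to each nonempty subset. The total number of parts is at most
$$1+4\ell+\sum_{j=0}^rC_1\rho^{-(r-j)}\,C(d-1,m)\,\varepsilon^{-j}=O_{d,m}(\varepsilon^{-r}),$$
where $r\ge2$ is used to absorb $4\ell$. ∎

Each step of the induction multiplies the constant by at most $m^{O((d+1)^3)}$. Thus $C(d,m)\le m^{O((d+1)^4)}$.

## 5. Proof of Theorem 1

The first lemma uses the random subdivision method of [MS].

**Lemma 5.1.** *Suppose $|V|=n$, $|\mathcal F|\le n^D$, and $V$ is partitioned into $N$ sets that are $\varepsilon$-good. If $K\ge N/\varepsilon$ is an integer and $n$ is sufficiently large in terms of $D,\varepsilon,K$, then $V$ has an equipartition into $K$ sets that are $3\varepsilon$-good.*

*Proof.* Put $b=\lfloor n/(K+N)\rfloor$. Order each part randomly, and cut it into blocks of size $b$ and a remainder of size less than $b$. There are at least $n/b-N\ge K$ blocks. Designate $K$ of them before choosing the orders.

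We use Hoeffding's inequality for sampling without replacement [Hoe]. For a given block and a given $f$, the probability that more than $2\varepsilon b$ of its points disagree on $f$ with the centre of the original part is at most $e^{-2\varepsilon^2b}$. For large $n$ we have $Kn^De^{-2\varepsilon^2b}<1$. So we can make all $K$ designated blocks $2\varepsilon$-good.

Since $b\le\lfloor n/K\rfloor$, we can distribute all the other points among these blocks to obtain an equipartition. As $n\to\infty$, the fraction of added points in each part tends to $N/(K+N)<\varepsilon$. For large $n$, every part is therefore $3\varepsilon$-good. ∎

The second lemma extends the familiar fact that pairs of good sets in a graph are homogeneous.

**Lemma 5.2.** *A partition of $M$ into $\varepsilon$-good sets is $2q\varepsilon$-homogeneous.*

*Proof.* Let $\alpha$ be the density of $E$ on a product of parts. Choose independent uniform tuples $x,y$ in the product, and change $x$ into $y$ one coordinate at a time. Conditional on the other coordinates, each step evaluates one fibre at two independent points of a good set. It changes the truth value with probability at most $2\varepsilon$. Hence
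$$\min(\alpha,1-\alpha)\le2\alpha(1-\alpha)=\Pr[E(x)\ne E(y)]\le2q\varepsilon.\qquad∎$$

*Proof of Theorem 1.* Let $\mathcal F_1,\dots,\mathcal F_s$ be the families of fibres at the positions, and let $\mathcal F$ be their union. We first find $d$ and $m$, depending only on $r$, with $R_2(M)\le d$ and $R_m(M)\le r$.

Suppose $M$ is $k$-ladder-free. A ladder of length $r+1=s(k-1)+1$ in $\mathcal F$ would use $k$ functions from one $\mathcal F_i$, and these would give a $k$-ladder. So no such ladder exists. By (H) we may take $d=2^{r+2}$, and Theorem 3 supplies $m$.

Suppose instead that $M$ is $k$-tree-free. For every nonempty $A$,
$$R_2^{\mathcal F}(A)\le\sum_{i=1}^sR_2^{\mathcal F_i}(A).$$
To see this, induct on $|A|$. If the left side is $j+1\ge1$, some $f$ in some $\mathcal F_i$ splits $A$ into two sets of $\mathcal F$-rank at least $j$. One of them has smaller $\mathcal F_i$-rank than $A$, and none of its other ranks is larger. Apply induction to that set. We may therefore take $m=2$ and $d=r$.

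In either case, split $M$ into at most $2^{|L|}$ sets on which all unary relations are constant. Apply Theorem 4 to each with parameter $\varepsilon/(6q)$. This gives $O(\varepsilon^{-r})$ parts that are $\varepsilon/(6q)$-good for all fibres. Lemma 5.2 proves (a).

There are at most $|L|q|M|^{q-1}$ fibres. So Lemma 5.1 gives an equipartition into $K$ sets that are $\varepsilon/(2q)$-good, provided $C$ is large enough. Lemma 5.2 now proves (b). ∎

## 6. Proof of Theorem 2

### 6.1 The prefix graph

A set is *evenly labelled* by $[m]^h$ if each word of $[m]^h$ labels the same number of its points. Given evenly labelled sets $X$ and $Y$, the *prefix graph* joins $x\in X$ to $y\in Y$ when the longest common prefix of their labels has odd length.

Say that a family of sets has *depth $0$* if all its members are empty. For $h\ge1$, say that it has *depth at most $h$* if there are disjoint sets, called blocks, such that:

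- every nonempty member lies in a block;
- for every block $U$, the sets $U\setminus F$, where $F$ ranges over the nonempty members contained in $U$, form a family of depth at most $h-1$.

The neighbourhoods on either side of the prefix graph have depth at most $h$. Indeed, take blocks according to the first letter. Complementing within a block gives neighbourhoods in the prefix graph on the remaining $h-1$ letters. A family with just one member has depth at most $h$ for every $h\ge1$. A union of families of depth at most $h$ on disjoint ground sets also has depth at most $h$.

**Lemma 6.1.** *A family of depth at most $h$ has no $(h+1)$-ladder and no $(h+1)$-tree.*

*Proof.* We induct on $h$, the case $h=0$ being clear.

In an $(h+1)$-ladder, every set contains $a_1$ and the last set contains every $a_i$. So the ladder lies in one block. The points $a_{h+1},\dots,a_2$ and the complements of $f_h,\dots,f_1$ in that block form an $h$-ladder, a contradiction.

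In an $(h+1)$-tree, the points on which the root function is $1$ lie in one block $U$ and form an $h$-tree. Each function of this subtree is $1$ at one of these points, so it is supported in $U$. Complementing within $U$ gives an $h$-tree in a family of depth at most $h-1$, again a contradiction. ∎

The next lemma shows that homogeneous parts must concentrate on single labels.

**Lemma 6.2.** *Let $\mathcal X$ and $\mathcal Y$ be families of disjoint nonempty subsets of $X$ and $Y$, each covering all but at most a $\beta$-fraction of its side. Suppose every pair in $\mathcal X\times\mathcal Y$ is $\eta$-homogeneous in the prefix graph, where $4^h\eta\le1/2$. Then, apart from a fraction at most*
$$2^h\bigl(\beta+1/m+2\cdot4^h\eta m\bigr)$$
*of $X$, every $x\in X$ lies in some $P\in\mathcal X$ in which at least $2^{-h}|P|$ points have the label of $x$.*

*Proof.* For a member $P$ of $\mathcal X$ or $\mathcal Y$, consider the set of its points with a given prefix of length $i$. Call this set an *$i$-cell* if it has size at least $2^{-i}|P|$. Let $u_i$ be the larger of the fractions of $X$ and of $Y$ not covered by $i$-cells. Then $u_0\le\beta$. Put $\theta=4^h\eta$. It suffices to prove that, for $0\le i<h$,
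$$u_{i+1}\le2u_i+1/m+2\theta m.\tag{5}$$

A *box* is the product of an $i$-cell in $X$ and an $i$-cell in $Y$ with the same prefix. Boxes are disjoint, and together they contain at most $m^{-i}|X||Y|$ pairs.

Call a pair *marked* if its longest common prefix has length in $\{i+1,i+3,\dots\}$. Within a box, the marked pairs are the edges if $i$ is even, and the non-edges if $i$ is odd. A box occupies at least a $4^{-i}$-fraction of an $\eta$-homogeneous product. So its density of marked pairs is at most $\theta$ or at least $1-\theta$. Call it *sparse* or *dense* accordingly.

Choose $(x,y)$ uniformly among the $m^{-i-1}|X||Y|$ pairs that agree in their first $i+1$ letters. Both marginals are uniform. The pair is

- outside all boxes with probability at most $2u_i$;
- unmarked with probability at most $1/m$;
- marked and in a sparse box with probability at most $\theta m$.

Thus, apart from a fraction at most $2u_i+1/m+\theta m$, the set $X$ is covered by $i$-cells that are sides of dense boxes.

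Let $P'$ be such a cell. Some $y$ forms marked pairs with at least $(1-\theta)|P'|$ of its points. These points share a prefix of length $i+1$. Since $1-\theta\ge1/2$, they lie in an $(i+1)$-cell. So we lose at most a further $\theta$-fraction of $X$. The same argument applies to $Y$, and (5) follows. ∎

### 6.2 The construction

Put $h=k-1$, so that $r=hs$. The positive integers $m$ and $a$ are chosen below.

Take an arbitrarily large set $X$, evenly labelled by $([m]^h)^s$. Each point thus has one label in $[m]^h$ for each position.

For each position $t=(E,j)$ and each coordinate $i\ne j$ of $E$, take a new set $Y_{t,i}$ of size $|X|$. Designate one of these sets as $Y_t$, and label it evenly by $[m]^h$. Put into $E$ every tuple $v$ such that

- $v_j\in X$, and $v_i\in Y_{t,i}$ for all $i\ne j$;
- $v_j$, with its $t$-th label, is adjacent in the prefix graph to the entry of $v$ in $Y_t$.

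Let $H$ be the union of $X$ and all the $Y_{t,i}$. It consists of $b$ classes of equal size, where $b$ depends only on $L$.

Finally, choose a relation $E_0$ of arity $q$. Take new sets $B_1,\dots,B_q$, each of size $a|H|$, and add $B_1\times\dots\times B_q$ to $E_0$. No other tuples belong to any relation. This defines $M$, of size $n=(qa+1)|H|$.

For $q$-uniform hypergraphs, perform the construction with a single position, and then close the relation under permutations of the coordinates.

At any one position, each nonempty fibre lies in a single class of $H$ or a single $B_i$, determined by the classes of the fixed entries. The nonempty fibres lying in a given class are either all neighbourhoods in one prefix graph, or all equal to the whole class. So the fibres at each position have depth at most $h$. By Lemma 6.1, $M$ is both $k$-ladder-free and $k$-tree-free.

Set
$$\gamma=\frac1{18\,bs\,2^h},\qquad m=\left\lfloor\frac{\gamma^q}{12\,s\,8^h\varepsilon}\right\rfloor,\qquad a=\left\lfloor\frac{\gamma}{(2q)^q\varepsilon}\right\rfloor.$$
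Take $\varepsilon$ small enough that $a\ge1$ and $m\ge6s2^h$. Both $m$ and $a$ are then $\Theta(1/\varepsilon)$.

### 6.3 Counting parts

Let $\mathcal P$ be an $\varepsilon$-homogeneous partition of $M$. Call $P\in\mathcal P$ *inner* if $|P\cap H|>|P|/2$. The inner parts have total size at most $2|H|$.

We first show that they cover almost all of $H$. If $P$ is not inner, then $|P\cap B_i|\ge|P|/(2q)$ for some $i$. For each $j\ne i$, since $|B_j|\ge n/(2q)$, some part $P_j$ satisfies $|P_j\cap B_j|\ge|P_j|/(2q)$. Put $P_i=P$.

The density of $E_0$ on $P_1\times\dots\times P_q$ is at least $(2q)^{-q}>\varepsilon$, so it is at least $1-\varepsilon$. A tuple whose $i$-th entry is in $H$ and whose other entries are in the sets $B_j$ is not in $E_0$. Therefore
$$|P\cap H|\le(2q)^{q-1}\varepsilon|P|.$$
Summing, the non-inner parts contain at most $(2q)^{q-1}\varepsilon n\le\gamma|H|$ points of $H$.

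For each class $Z$ of $H$, put
$$\mathcal P_Z=\{P\cap Z:\ P\text{ is inner and }|P\cap Z|\ge\gamma|P|\}.$$
This family misses at most $\gamma|H|+2\gamma|H|=\beta|Z|$ points of $Z$, where $\beta=3\gamma b<1$. In particular, it is nonempty.

Fix a position $t=(E,j)$. For each class $Z=Y_{t,i}$ other than $Y_t$, fix a member of $\mathcal P_Z$. Together with any $P'\in\mathcal P_X$ and $P''\in\mathcal P_{Y_t}$, these sets form a product occupying at least a $\gamma^q$-fraction of a product of parts. The density of $E$ on it equals the density of the $t$-th prefix graph on $P'\times P''$. So $(P',P'')$ is $\eta$-homogeneous in that graph, where $\eta=\gamma^{-q}\varepsilon$.

Our parameters satisfy $4^h\eta\le1/2$ and
$$2^h\bigl(\beta+1/m+2\cdot4^h\eta m\bigr)\le\frac1{6s}+\frac1{6s}+\frac1{6s}=\frac1{2s}.$$
Apply Lemma 6.2 at each of the $s$ positions. At least half the points $x\in X$ then lie in a member of $\mathcal P_X$ in which each of the $s$ labels of $x$ has frequency at least $2^{-h}$.

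Within one member of $\mathcal P_X$, such points have at most $2^{hs}$ different tuples of labels. So they number at most $(2/m)^{r}|X|$. The number $N$ of inner parts therefore satisfies
$$N\ge\tfrac12(m/2)^r=\Omega(\varepsilon^{-r}).$$

If $\mathcal P$ is an equipartition with $K$ parts, each part has size at least $n/(2K)$. Thus $Nn/(2K)\le2|H|$, and
$$K\ge\frac{Nn}{4|H|}\ge\frac{Na}4=\Omega(\varepsilon^{-r-1}).$$
This proves Theorem 2. ∎

## 7. Two further consequences

**Excellent sets.** In a graph, each $\varepsilon$-good set $B$ defines a function $f_B$, where $f_B(v)$ is the majority adjacency value of $v$ to $B$. A set is *$\varepsilon$-excellent* [MS, CJ] if it is $\varepsilon$-good for the family of all these functions.

Suppose $\varepsilon<2^{-k}$. By a union bound, on any set of at most $2^k$ vertices, $f_B$ agrees with the neighbourhood of some vertex of $B$. So this family has no $k$-ladder if the graph has none, and no $k$-tree if the graph has none. Its VC dimension is therefore bounded, and it has polynomial size by the Sauer–Shelah lemma. The proof in Section 5 applies to it.

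Hence, for graphs and $\varepsilon<2^{-k}$, the parts in Theorem 1 can be taken $\varepsilon$-excellent. Together with Theorem 2 and Lemma 5.2, this shows that the optimal number of good or excellent parts in Littlestone dimension $d\ge1$ is $\Theta_d(\varepsilon^{-d})$. This closes the logarithmic gap in [CJ].

**Local Cantor–Bendixson rank.** Suppose a formula $\varphi(x;y)$ has no $k$-ladder in a possibly infinite structure. Then the space of $\varphi$-types over that structure has Cantor–Bendixson rank at most $k-1$. The bound obtained from (H) is exponential in $k$; compare [Gi, Theorem 4.7].

Indeed, a clopen set of rank at least $j+1$ contains infinitely many types of rank at least $j$. Split these types by an instance of $\varphi$, keep a side containing infinitely many of them, and repeat. The discarded sides form arbitrarily long fans of clopen sets of rank at least $j$. By induction, Cantor–Bendixson rank at least $k$ gives, for every $m$, a finite set of realizations with $R_m\ge k$. This contradicts (H) and Theorem 3.
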